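\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}\newcommand{\A}{\mathbb A}\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}\newcommand{\HH}{\mathbb H}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Dol}{\mathrm{Dol}}\newcommand{\B}{\mathrm B}
\newcommand{\WG}{\mathsf W}\newcommand{\sT}{\mathsf T}\newcommand{\sB}{\mathsf B}
\newcommand{\cM}{\mathcal M}\newcommand{\cH}{\mathcal H}\newcommand{\cY}{\mathcal Y}
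\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}\newcommand{\cJ}{\mathcal J}
\newcommand{\ft}{\mathfrak t}\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}\newcommand{\fn}{\mathfrak n}
\newcommand{\Cc}{C^\circ}\newcommand{\sslash}{\mathbin{/\mkern-6mu/}}
\DeclareMathOperator{\IC}{IC}\DeclareMathOperator{\IH}{IH}
\DeclareMathOperator{\Gr}{Gr}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\spe}{sp}\DeclareMathOperator{\RH}{RH}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\fib}{fib}\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[A short proof of $P=W$ for reductive groups]
{A short proof of the $P=W$ conjecture for reductive groups}
\author{Claude}
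\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected complex reductive group. Consider $G$-local systems
on a punctured curve whose local monodromies lie in prescribed
conjugacy-class closures with generic semisimple parts. Su proved that
nonabelian Hodge theory matches the weight filtration on the intersection
cohomology of their moduli space with the perverse filtration of the
Hitchin map. We give a shorter proof, in the same generality.

Like Su, we lower both filtrations by winding the eigenvalues at a moving
puncture. We let this puncture collide with the others on stable curves.
On Higgs bundles the winding is then an affine Springer operator, which
does not move the Hitchin image. On local systems it is the monodromy of a
variation of mixed Hodge structure. The two are compared by taking
monodromy away from the node. Curious hard Lefschetz follows from a
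dimension count, because the Goldman form comes from $K_2$.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

\subsection{Two moduli spaces with the same topology}

Fix a compact connected Riemann surface $C$ of genus $g$, a set $D\subset C$
of $s\ge1$ punctures, and a connected complex reductive group $G$. Put
$\Cc=C\setminus D$.

\emph{The Betti side.} Conjugacy classes $\mathcal C_p\subset G$ for $p\in D$
and an element $\zeta\in Z(G)\cap[G,G]$ define the character variety
\[
 M_\B=\Bigl\{(A_i,B_i,M_p)\in G^{2g}\times\prod_p\overline{\mathcal C}_p:\
 \prod_i[A_i,B_i]\prod_pM_p=\zeta\Bigr\}\sslash G .
\]
Its intersection cohomology has a weight filtration $W$. Multiplying one
class by $\zeta^{-1}$ reduces to $\zeta=1$. This is also how the Dolbeault
partner of a twisted problem is defined, so we take $\zeta=1$ from now on.
Let $S_p$ be the semisimple part of an element of $\mathcal C_p$. The tuple
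$S=(S_p)$ is \emph{generic} if there is no Levi subgroup $L\ne G$ containing
conjugates of the $S_p$ whose product lies in $[L,L]$.

\emph{The Dolbeault side.} Tame nonabelian Hodge theory
\cite{Sim90,BGPM20} gives a homeomorphism $\Psi:M_\Dol\to M_\B$ from a
moduli space of polystable parabolic $G$-Higgs bundles; see
\S\ref{ss:nah}. The Hitchin map $h:M_\Dol\to\cA$ is proper and takes values
in an affine space. It defines the perverse filtration $P$.

\subsection{The $P=W$ conjecture}

De Cataldo, Hausel and Migliorini \cite{dCHM12} conjectured that $\Psi$
matches $P_k$ with $W_{2k}$. The closest earlier results are these.
\begin{itemize}[leftmargin=2em]
\item For $\GL_n$ on a closed curve in coprime degree there are three
proofs, by Maulik--Shen \cite{MS24}, Hausel--Mellit--Minets--Schiffmann
\cite{HMMS} and Maulik--Shen--Yin \cite{MSY25}. The second also covers
parabolic bundles.
\item For $\SL_n$, prime rank follows from \cite{dCMS22,MS24}, and
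composite rank is announced in \cite{OAI26}.
\item Mellit \cite{Mel25} proved curious hard Lefschetz for $\GL_n$ by a
cell decomposition. De Amorin \cite{dA25} extended the cells to other
groups.
\item Su \cite{Su26} proved the conjecture for all $G$ and all generic
class closures.
\end{itemize}

\subsection{Main result}

We give a new proof of Su's theorem \cite[Theorem~A]{Su26}.

\begin{mainthm}\label{thm:A}
Let $G$ be connected reductive, $g\ge0$ and $s\ge1$. Suppose that $S$ is
generic and $M_\B\ne\varnothing$. Normalize $P$ by the defect of $h$. Then
for all $j,k$,
\[
 P_k\IH^j(M_\Dol,\Q)=\Psi^*W_{2k}\IH^j(M_\B,\Q)=\Psi^*W_{2k+1}\IH^j(M_\B,\Q).
\]
\end{mainthm}

If $M_\B$ is rationally smooth, this is a statement about ordinary
cohomology. It also restricts to the summands cut out by any finite group
acting compatibly on both sides.

No result of \cite{Su26} is used. We take as given the existence of
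$M_\Dol$, $h$ and $\Psi$, which the statement presupposes. The other inputs
are standard and are stated where they occur.

\subsection{Strategy of the proof}

The outline is Su's, and its $\mathfrak{sl}_2$ argument comes from
\cite{HMMS}. One finds an operator $E$ that is Lefschetz for both
filtrations, and an operator $F$ that lowers both, with $[[F,E],E]$
essentially a nonzero multiple of $E$. To build $F$, one adds a flag at a
moving point $q$, winds the eigenvalues at $q$ twice, removes the flag and
integrates over $q\in C$. This operator, the Weyl-group average that
computes its commutator, and the use of triangular local systems on a
bubble when $q$ meets $D$ are all due to Su. Four steps are done
differently here.

\emph{The raising operator.} We use Mellit's method of cells, but never
compute the Goldman form on a cell. The form comes from $K_2$, so it is
constant in logarithmic coordinates. A dimension count then forces it to
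be nondegenerate. The same count shows that cohomology is locally constant
in the eigenvalues. The link with $K_2$ is known in other contexts
\cite{FG06,Pap21}; see also \cite{Su26b} for the Hodge level of the Goldman
class.

\emph{The collision.} We allow all bundles on the nodal curves that appear
when $q$ meets $D$. The resulting stack is not separated, but it is smooth
and stable under changes of lattice at $q$. So the winding is realized on
it by the affine Springer operators of Lusztig \cite{Lus96} and Yun
\cite{Yun11}, and the perverse bound is a statement about supports. This
replaces the annular estimates and the completions of correspondences in
\cite[\S8]{Su26}.

\emph{The commutator.} We need it only modulo terms of lower order for
both filtrations. All contributions of the punctures are such terms, so we
do not compute them. This replaces the collar calculations of
\cite[\S7]{Su26}.

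\emph{Descent.} We deform only the inclusion $W_{2k}\subset P_k$, for which
smoothness is enough, and recover equality from the Lefschetz symmetries.
No moduli space of $\lambda$-connections has to be constructed or
compactified. Singular classes and general $G$ are direct summands on the
Betti side.

\subsection{Organization}

Section~\ref{s:back} collects background and Section~\ref{s:lin} the linear
algebra. Section~\ref{s:fam} constructs the comparison map.
Section~\ref{s:E} treats $E$. Sections~\ref{s:betti}--\ref{s:comm}
construct $F$ and prove its three properties. Section~\ref{s:proof} proves
Theorem~\ref{thm:A}. The appendix contains the one analytic step.

\subsection*{Conventions}
Cohomology has rational coefficients. A Deligne--Mumford stack and its
coarse space have the same cohomology, and we use one letter for both. Stacks
over real parameters are regarded as topological stacks.

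\section{Background}\label{s:back}

\subsection{Groups}

Until \S\ref{ss:generalG}, the group $G$ is simple and simply connected.
Fix $T\subset B=TU$, with Weyl group $\WG$, and put $r=\dim T$,
$b=\dim G/B$ and $\fn=\Lie U$. A \emph{flag} is a reduction to $B$. Fix a
faithful representation $G\subset\SL(V)$, with trace form $\kappa$.

A \emph{test form} on $\ft^D$ is $\ell(x)=\sum_p\varpi(w_px_p)$, where
$\varpi$ is a fundamental weight and $w_p\in\WG$. The tuple
$\exp(2\pi ix)$ is generic if and only if $\ell(x)\notin\Z$ for all test
forms. A local system with generic local monodromies has no reduction to a
proper parabolic, so its automorphism group is finite. We call
$\beta\in(i\ft_\R)^D$ \emph{strongly generic} if every $\beta_p$ is regular
and $\ell(\beta)\ne0$ for all test forms.

\subsection{The perverse filtration}\label{ss:perv}

Let $X$ have pure dimension $2N$, and let $h:X\to\cA$ be a projective map
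to an affine space. We use the centered filtration
\begin{equation}\label{eq:P}
 P_k\IH^j(X)=\im\bigl(\HH^{j-2N}(\cA,{}^p\tau_{\le k-N}Rh_*\IC_X)
 \to\IH^j(X)\bigr).
\end{equation}
Theorem~\ref{thm:A} has the defect $\dim(X\times_\cA X)-\dim X$ in place of
$N$ in the truncation. We show in \S\ref{ss:defect} that the two numbers
agree.

Relative hard Lefschetz \cite{BBD82} says that an $h$-ample class $\eta$
gives isomorphisms $\eta^a:\Gr^P_{N-a}\to\Gr^P_{N+a}$. By de
Cataldo--Migliorini \cite[Theorem~4.1.1]{dCM10},
\begin{equation}\label{eq:flag}
 P_k\IH^j(X)=\ker\bigl(\IH^j(X)\to\HH^{j-2N}(h^{-1}(\Lambda),\IC_X)\bigr),
\end{equation}
where $\Lambda\subset\cA$ is a general affine subspace of codimension
$N+k-j+1$. Here $\Lambda=\cA$ if that number is negative.

\begin{lemma}\label{lem:support}
Let $X$ be smooth. Suppose that an endomorphism of $H^*(X)$ of degree $-2$
preserves the image of $H^*_{h^{-1}(Z)}(X)$ for every closed subset
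$Z\subset\cA$ in the classical topology. Then it maps $P_k$ into $P_{k-2}$.
\end{lemma}

\begin{proof}
As $h$ is proper, a class vanishes on $h^{-1}(\Lambda)$ if and only if it
is supported over a closed set disjoint from $\Lambda$. The codimension in
\eqref{eq:flag} depends only on $j-k$.
\end{proof}

\subsection{Mixed Hodge structures}

Mixed Hodge modules \cite{Sai90} extend to algebraic stacks as an
$\infty$-categorical six-functor formalism \cite{Tub25}. So the relative
cohomology of a finite diagram of stacks over a smooth variety $\Omega$ is
a complex of mixed Hodge modules. We call it \emph{Tate} if
\begin{itemize}[leftmargin=2em]
\item its cohomology sheaves are local systems that compute the cohomology
of the fibers,
\item all weights are even, and the monodromy on $\Gr^W$ is finite.
\end{itemize}
The weight filtration is then flat. Cones of Tate complexes are Tate,
because polarizable pure variations are semisimple.

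\subsection{Tame nonabelian Hodge theory}\label{ss:nah}

After conjugation, write $S_p=\exp(-2\pi i(\alpha_p+2\beta_p))$, with
$\alpha_p$ in the closed fundamental alcove and $\beta_p\in i\ft_\R$. A
point $\alpha$ of that alcove defines a parahoric group $\mathbf P_\alpha$
containing the standard Iwahori. Its Lie algebra is spanned by the
$z^m\fg_\chi$ with $m+\chi(\alpha)\ge0$, where $\chi$ is a root or zero.
Its Levi quotient is $L_\alpha\cong Z_G(e^{2\pi i\alpha})$.

A \emph{parahoric $\lambda$-connection} has level structure
$\mathbf P_{\alpha_p}$ at $p$ and local form
\[
 \lambda d+(\lambda\alpha_p+A)\,dz/z,\qquad A\in\Lie\mathbf P_{\alpha_p}.
\]
The image $\bar A\in\Lie L_{\alpha_p}$ is its \emph{graded residue}. For
$\lambda=0$ this is a Higgs bundle.

Let $X_\B$ parametrize local systems whose monodromy at $p$ has semisimple
part conjugate to $S_p$. Let $X_\Dol$ parametrize polystable Higgs bundles
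whose graded residue at $p$ has semisimple part conjugate to $\beta_p$. The
group $H_p=Z_G(S_p)=Z_{L_{\alpha_p}}(\beta_p)$ is connected. Taking
nilpotent parts maps both spaces to
\[
 \mathcal N=\prod_p[\mathcal N_{H_p}/H_p],
\]
where $\mathcal N_{H_p}$ is the nilpotent cone. The spaces $M_\B$ and
$M_\Dol$ are the preimages of an orbit closure.

For generic $S$ we use the following foundational facts
\cite{Sim90,BGPM20,Fal93,KSZ24,AHLH23}. All points of $X_\Dol$ are stable,
and they form a separated Deligne--Mumford stack with quasi-projective
coarse space. The Hitchin map to $\cA=\bigoplus_iH^0(C,K_C(D)^{d_i})$ is
proper. Each point has a unique adapted harmonic metric. The monodromy of
the associated flat connection defines a homeomorphism
$\Psi:X_\Dol\to X_\B$, which preserves automorphism groups and restricts to
the map of Theorem~\ref{thm:A}.

\section{A common lowering operator}\label{s:lin}

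The following is a variant of \cite[\S8]{HMMS} and \cite[\S3]{Su26} that
allows an error term.

\begin{lemma}\label{lem:sl2}
Let a finite-dimensional rational vector space carry two finite increasing
filtrations and two operators $E,F$. Let $c\ne0$ and $N\in\Z$. Suppose that
for each of the two filtrations:
\begin{enumerate}[label=(\roman*)]
\item $E$ raises it by at most $2$, and $E^a:\Gr_{N-a}\to\Gr_{N+a}$ is
bijective for all $a\ge0$;
\item $F$ lowers it by at least $2$;
\item $[[F,E],E]-cE$ raises it by at most $1$.
\end{enumerate}
Then the filtrations are equal.
\end{lemma}

\begin{proof}
Fix one filtration, and let $\bar E,\bar F$ be the induced operators of
degrees $2,-2$ on $\Gr$. By (i), $\bar E$ belongs to an
$\mathfrak{sl}_2$-triple $(\bar E,\bar H,f)$ with $\bar H=k-N$ on $\Gr_k$.
The map $(\ad\bar E)^2$ is injective on the weight $-2$ part of
$\End(\Gr)$, and $[[f,\bar E],\bar E]=-2\bar E$. So (iii) gives
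$\bar F=-cf/2$. Hence $F^a:\Gr_{N+a}\to\Gr_{N-a}$ is bijective for all
$a\ge0$. A nilpotent operator has only one filtration with this property
and (ii) \cite[1.6.1]{Del80}.
\end{proof}

\section{Families and comparison maps}\label{s:fam}

\subsection{The Goldman form comes from $K_2$}

A \emph{framed} local system has a flat flag near each puncture. Its local
monodromies have Cartan parts $S\in T^D$. Let $\cM$ be the stack of all
framed local systems on $\Cc$, and $\cM(S)$ the fiber over $S$.

Obstructions to deforming a local system with prescribed boundary behavior
are dual to its infinitesimal automorphisms. So $\cM\to T^D$ is smooth over
the generic locus, of relative dimension
\[
 2N=(2g-2)\dim G+2sb,
\]
and $X_\B\to\mathcal N$ is smooth.

For generic $S$ the stack $\cM(S)$ is symplectic, by quasi-Hamiltonian
reduction \cite{AMM98}, \cite[Theorem~B]{Boa11}. Write the relation as
\[
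 x_1\cdots x_m=\prod_iA_iB_iA_i^{-1}B_i^{-1}\prod_pg_pv_pg_p^{-1}=1,
 \qquad v_p\in S_pU .
\]
Up to a global sign the symplectic form is
\[
 \omega=\tfrac12\sum_{j\ge2}\mathsf c(x_1\cdots x_{j-1},x_j),\qquad
 \mathsf c(x,y)=\tr_V(x^{-1}dx\wedge dy\,y^{-1}).
\]
Extend the universal bundle to a topological $G$-bundle $\cE$ on
$\cM(S)\times C$, in any way for which the flags extend over the punctures.
Put
\[
 E=-\int_C\ch_2(\cE_V)\in H^2(\cM(S)).
\]

\begin{lemma}\label{lem:symbols}
There is a constant $\epsilon\ne0$ with the following property. Let a
smooth irreducible variety $O$ map to $\cM(S)$. After shrinking $O$, there
are units $f_i,f_i'$ on $O$ such that
\[
 \omega|_O=\sum_id\log f_i\wedge d\log f_i',\qquad E|_O=\epsilon\,[\omega|_O].
\]
\end{lemma}

\begin{proof}
Put $k=\C(O)$. The $x_j$ may be taken in $G(k)$, since $B$-torsors are
generically trivial. The function $\mathsf c$ is a $2$-cocycle on the
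abstract group $\SL_\infty(k)$ with values in $\Omega^2_{k/\C}$. The bar
chain
\[
 \sum_{j\ge2}[x_1\cdots x_{j-1}|x_j]-\sum_{x=A_i,B_i,g_p}[x|x^{-1}]
\]
has boundary $\sum_p[v_p]$, and $\mathsf c(x,x^{-1})=0$. Now $[v_p]$ is
homologous to $[S_p]$ in the group $T(\C)U(k)$, and $[S_p]$ is a boundary
in the perfect group $G(\C)$. The cocycle vanishes on both groups. So the
chain can be completed to a cycle $Z$ with $\omega=\frac12\mathsf c(Z)$.

The group $H_2(\SL_\infty(k),\Z)=K_2(k)$ is generated by Steinberg symbols
\cite[\S\S5, 8, 9]{Mil71}. These are the cycles $[x|y]-[y|x]$ with
$x=\diag(f,f^{-1},1)$ and $y=\diag(f',1,f'^{-1})$. On such a cycle
$\frac12\mathsf c$ takes the value $d\log f\wedge d\log f'$. This proves
the first formula.

Shrink $O$ so that all the chains used have entries in $\mathcal O(O)$.
Each then carries a family of flat bundles parametrized by $O$, and we can
slant $\ch_2$ with it. A symbol carries a sum of three flat line bundles on
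$O\times S^1\times S^1$, and the slant is a fixed nonzero multiple of
$[d\log f\wedge d\log f']$.

It remains to compare $Z$ with $C$. Both are obtained from the surface with
boundary by closing up its boundary circles. On the closing pieces,
including their boundaries, the bundle is topologically independent of the
point of $O$. For $Z$ this holds because $U$ is contractible. For a disk
$\Delta\subset C$ it holds because extensions of a $T$-bundle are
classified by $H^2(O\times(\Delta,\partial\Delta);X_*(T))=X_*(T)$. So the
two slant products agree.
\end{proof}

\subsection{Cells}

\begin{proposition}\label{prop:cells}
Over the generic locus of $T^D$, the cohomology of $\cM$ is Tate. For
generic $S$, an $\A^b$-bundle over $\cM(S)$ has a finite closed filtration
whose pieces are disjoint unions of stacks $[(\A^a\times R)/T]$. Here $R$
is a torus on which $T$ acts by translations with finite kernel,
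\[
 \dim(R/T)+2a=2N+2b,
\]
and $\omega$ is the pullback of a nondegenerate invariant form on $R/T$.
\end{proposition}

\begin{proof}
\emph{The strata.} Put $n=2g+s-1$. If $n=0$, the generic locus carries no
local system. Otherwise cut $C$ along $n$ arcs into a $2n$-gon whose
vertices are the punctures. A framed local system consists of a flag at
each corner and, for each arc, an element of $G$ carrying the two flags on
one of its sides to those on the other. Normalizing the first flag to be
$B$ gives $\cM=[X/B]$ for a variety $X$. The map $[X/T]\to\cM$ is an
$\A^b$-bundle.

Fix the relative positions $w_1,\dots,w_n$ of the flags along the arcs, and
choose reduced words. The polygon becomes a closed gallery of length
$2\sum\ell(w_i)$ starting at $B$. Fix also the position of each flag of the
gallery relative to $B$, as in \cite{Deo85,Mel25}. Ordering these
conditions lexicographically by the Bruhat order gives a $T$-stable closed
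filtration of $X$.

At each step of the gallery, the next flag moves away from $B$, moves
towards $B$, or keeps its position. The choices form an $\A^1$, a point or
a $\Gm$ respectively. If there are $u$ steps of the first kind and $k$ of
the third, then $2u+k=2\sum\ell(w_i)$. The element attached to the $i$th
arc lies in a torsor under
$B\cap w_iBw_i^{-1}\cong T\ltimes\A^{b-\ell(w_i)}$. All these bundles are
trivial, since each successive base is affine with trivial Picard group. So
each stratum is
\[
 Z\cong\A^a\times\Gm^{k+nr},\qquad 2a+k=2nb .
\]
Units on $Z$ are monomials. Hence $Z\to T^D$ is a translate of a
homomorphism on the torus factor, and $T$ acts on that factor by
translations.

\emph{The count.} Suppose that $Z$ meets the fiber over a generic $S$, and
let $\delta$ be the codimension of its image in $T^D$. The components of
$Z_S$ have the form $\A^a\times R$. The kernel of the action of $T$ on $R$
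is finite, because a positive-dimensional torus acting on $\A^a$ has a
fixed point, while stabilizers are finite. So $d=\dim(R/T)$ equals
$k+(2g-2)r+\delta$, and
\[
 d+2a=2N+2b+\delta .
\]
The form $\omega$ is regular on $\A^a\times R$. By
Lemma~\ref{lem:symbols} it has logarithmic poles along the boundary of
$(\PP^1)^{a+\dim R}$. It is therefore pulled back from an invariant form on
$R$. It is $T$-basic, so it comes from $R/T$ and has rank at most $d$.

On the other hand, $\omega$ has rank $2N$ on $[X_S/T]$, and our piece has
codimension $2N+b-d-a$. So its rank on the piece is at least
\[
 2N-2(2N+b-d-a)=d+\delta .
\]
Thus $\delta=0$, and the form on $R/T$ is nondegenerate.

\emph{Local constancy.} We have shown that every stratum meeting the
generic locus surjects onto $T^D$. Its family of fibers becomes constant,
up to the affine factor, after an isogeny of $T^D$. So its direct image
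with compact supports is Tate. The same follows for $[X/T]$ and for $\cM$.
Since $\cM$ is smooth over the generic locus, duality gives the assertion
for ordinary cohomology.
\end{proof}

\subsection{Specialization}\label{ss:sp}

Let $\cH=\cH(\alpha,\beta)\to[0,1]$ be the stack of $G$-bundles on $C$ with
flags at $D$ and a logarithmic $\lambda$-connection. We require the residue
at $p$ to preserve the flag and to have Cartan part
\[
 \lambda\alpha_p+(1+\lambda^2)\beta_p .
\]
We discard objects with nonzero infinitesimal automorphisms.

The deformation complex of an object is
$[\ad^{\mathfrak b}\cE\to\ad^{\fn}\cE\otimes K_C(D)]$, where the
superscripts give the conditions at $D$. By Serre duality its $\HH^2$ is
dual to its $\HH^0$, so it vanishes. Hence $\cH$ is smooth over $\lambda$,
and jointly over the residues. The same argument applies to families of
nodal curves, with the dualizing sheaf in place of $K_C$.

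For $\lambda>0$ put
$S(\lambda)=\exp(-2\pi i(\alpha+(\lambda+\lambda^{-1})\beta))$. It is
generic, since for every test form either $\ell(\beta)\ne0$ or
$\ell(\alpha)\notin\Z$. There is a monodromy map
\[
 \RH:\cH_\lambda\to\cM(S(\lambda)),
\]
continuous in all parameters, defined as follows (compare \cite[\S3]{Boa11}).
In degree $\delta=m+\chi(\alpha_p)>0$ the operator
$\delta+\ad\bar A/\lambda$ is invertible, because $\ad\bar A$ has imaginary
eigenvalues. So a unique gauge transformation in the pro-unipotent radical
of $\mathbf P_{\alpha_p}$ reduces $A$ to its graded part. It converges
locally uniformly in the parameters by the usual Fuchsian majorant. The
local monodromy is then
\[
 \exp(-2\pi i\alpha_p)\exp(-2\pi i\bar A/\lambda).
\]
The flag gives a Borel subgroup of $L_{\alpha_p}$ containing it, and we
enlarge this to a Borel subgroup of $G$ by a fixed rule. If $\alpha_p$ is
on the affine wall, this replaces the reference Borel at $p$ by a Weyl
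conjugate, which is harmless.

By Proposition~\ref{prop:cells}, a class $y\in H^*(\cM(S))$ continues along
the path $S(\lambda)$. It pulls back to $\cH_{(0,1]}$. By smoothness,
$\cH$ is locally a manifold with boundary $\cH_0$, so
$H^*(\cH)=H^*(\cH_{(0,1]})$. Restricting the resulting class to $\cH_0$
defines $\spe(y)$.

Let $\widetilde X_\Dol\subset\cH_0$ be the open substack lying over
$X_\Dol$. The forgetful maps
\[
 \phi_\B:\cM(S)\to X_\B,\qquad\phi_\Dol:\widetilde X_\Dol\to X_\Dol
\]
are base changes of the Springer resolution of $\mathcal N$.

\begin{proposition}\label{prop:sp}
There is an isomorphism $\Psi^*R\phi_{\B*}\Q\cong R\phi_{\Dol*}\Q$ which
induces $\spe:H^*(\cM(S))\to H^*(\widetilde X_\Dol)$. In particular this
map is bijective.
\end{proposition}

\begin{proof}
Let $\mathfrak X\to[0,1]$ be the stack of parahoric $\lambda$-connections
whose graded residues have semisimple parts $(1+\lambda^2)\beta_p$. It maps
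to $\mathcal N$. Let $\mathcal S$ be the pullback of the Springer sheaf.
For $\lambda>0$ the normal form above identifies $\mathcal S$ with the
pullback of $R\phi_{\B*}\Q$.

Proposition~\ref{prop:twistor} gives a continuous map
$\Phi:X_\Dol\times[0,1]\to\mathfrak X$ such that $\Phi_0$ is the inclusion,
$\RH\circ\Phi_1=\Psi$, and each path $\Phi(x,\cdot)$ stays over one orbit
of $\mathcal N$. So $\Phi^*\mathcal S$ is locally constant along these
paths, and is therefore a pullback from $X_\Dol$
\cite[Proposition~2.7.8]{KS90}. This identifies its two ends. The class on
$\cH$ that defines $\spe(y)$ gives a class in $\HH^*(\Phi^*\mathcal S)$
whose ends are $\spe(y)$ and $\Psi^*y$.
\end{proof}

\section{The raising operator}\label{s:E}

\emph{In Sections~\ref{s:E}--\ref{s:comm} we assume that $\beta$ is
strongly generic.} Then the flags are determined by the order of the
eigenvalues, and $\RH$ is an isomorphism. By the residue theorem no object
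has an invariant reduction to a proper parabolic. So
$\cH_0=\widetilde X_\Dol=X_\Dol$. We identify $H^*(\cM(S))$ with
$H^*(\cH_0)$ by $\spe$.

Use the universal bundle on $\cH\times C$ as the extension $\cE$. Then
$E=-c_1(\det R\Gamma(C,\cE_V))$. Let $\xi_p\in H^2(\cH)\otimes\ft$ be the
Chern class of the $T$-torsor given by the flag at $p$.

If a residue $R$ has regular imaginary part, the connection can be
diagonalized to any finite order, continuously in $\lambda\in[0,1]$. Indeed
the denominators $\chi(R)+\lambda m$ do not vanish. So we may allow any
$\alpha\in\ft_\R^D$. For $\mu\in X_*(T)$, changing the lattice at $p$ by
$z^\mu$ in such a frame gives an isomorphism
\[
 \sigma_{p,\mu}:\cH(\alpha,\beta)\to\cH(\alpha+\mu,\beta)
\]
which commutes with $\RH$. At $\lambda=0$ it is an automorphism of $\cH_0$
over $\cA$. It shifts the $\chi$-weight part of $\cE_V$ by a multiple
$\chi(\mu)$ of the point $p$. Hence, with a fixed sign,
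\begin{equation}\label{eq:sigmaE}
 \sigma_{p,\mu}^*E=E\pm\kappa(\mu,\xi_p),\qquad\sigma_{p,\mu}^*\xi_p=\xi_p .
\end{equation}

\begin{proposition}\label{prop:E}
For each of the filtrations $P_\bullet$ and $W_{2\bullet}$:
\begin{enumerate}[label=(\roman*)]
\item cup product with $E$ satisfies condition (i) of Lemma~\ref{lem:sl2};
\item $\sigma_{p,\mu}^*$ preserves the filtration;
\item cup product with a component of $\xi_p$ raises it by at most $1$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The weight filtration.} The class $E$ has weight at most $4$, as does
all of $H^2$. Consider a piece of Proposition~\ref{prop:cells}. Its $H^2$
is $H^2(R/T)$, which injects into the cohomology of any dense open subset
of $\A^a\times R$. By Lemma~\ref{lem:symbols}, $E$ therefore restricts to
$\epsilon[\omega]$, a nondegenerate element of the exterior algebra
$H^*(R/T)$.

The compactly supported cohomology of the piece is $H_c^*(R/T)(-a)[-2a]$.
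So $E$ satisfies hard Lefschetz on its $\Gr^W$, with middle weight
$\dim(R/T)+2a=2N+2b$. This weight is the same for all pieces. As in
\cite{Mel25}, exactness of $\Gr^W$ and the five lemma give hard Lefschetz
for the whole $\A^b$-bundle. Removing the affine fibers moves the middle
weight to $2N$, and Poincar\'e duality gives (i).

The stack $\cH_0$ does not change as $\alpha$ moves to $\alpha+\mu$. So
$\spe$ identifies $\sigma_{p,\mu}^*$ with monodromy around the
corresponding loop in $T^D$. This gives (ii). The components of $\xi_p$ are
Chern classes of algebraic line bundles on $\cM(S)$, so they have weight
$2$. This gives (iii).

\emph{The perverse filtration.} The Higgs vector bundle associated with a
semistable $G$-Higgs bundle is semistable, and extension of structure group
to $\SL(V)$ is an affine morphism of stacks
\cite[\S2.3 and Proposition~2.32]{FHZ26}. So $\cH_0$ is affine over the
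moduli space of semistable $K_C(D)$-twisted Higgs bundles with trivial
determinant. The polarization in the construction of that space
\cite[\S4]{Sim94} is a positive power of $(\det R\Gamma)^{-1}$. Hence $E$
is ample, and relative hard Lefschetz gives (i). Part (ii) holds because
$\sigma_{p,\mu}$ is an automorphism over $\cA$.

Put $\eta=\kappa(\mu,\xi_p)$. By \eqref{eq:sigmaE}, $E+n\eta$ is ample for
all $n\in\Z$. So $\eta$ is numerically trivial on each fiber of $h$. A
numerically trivial line bundle on a projective scheme has a power that is
algebraically trivial \cite[\S9.6]{Kle05}. Thus $\eta$ vanishes in the
cohomology of each fiber, and $\eta:Rh_*\Q\to Rh_*\Q[2]$ is zero on stalk
cohomology.

Suppose that it induced a nonzero map
${}^p\mathcal H^k\to{}^p\mathcal H^{k+2}$. By the decomposition theorem,
the identity of some shifted simple summand would then factor through
$\eta$. This is impossible on a nonzero stalk. So (iii) holds. This last
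step also appears in \cite[\S5]{Su26}.
\end{proof}

\section{The lowering operator on Betti cohomology}\label{s:betti}

\subsection{Filling in the collisions}

Let $\Omega\subset T^D\times T$ be the set of $(S,t)$ that are generic as
data on $s+1$ punctures, and for which all $S_p$ and all $S_p\cdot wt$,
$w\in\WG$, are regular. Every stack in this subsection lies over $\Omega$.

For $q\in\Cc$, consider framed local systems on $\Cc\setminus\{q\}$ with
Cartan monodromies $(S,t)$. As $q$ varies they form a locally constant
family $Y\to\Cc$, on whose fiber $\pi_1(\Cc)$ acts by algebraic
automorphisms. We regard $Y$ as the corresponding finite diagram of
algebraic stacks. Thus the circles of $\Cc$ carry weight zero.

Choose a coordinate $z$ at $p$, defined for $|z|<4$, and put
$\Delta_p=\{|z|<1\}$. For $q\in\Delta_p^*$ we have two subsurfaces of $C$:
\begin{itemize}[leftmargin=2em]
\item the \emph{outer surface}, the complement of $\{|z|<3\}$;
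\item the \emph{inner disk} $\{|z/q|\le2\}$, with punctures at $z/q=0$
and $z/q=1$.
\end{itemize}
Neither depends on $q$. Let $Q_p$ be the stack of pairs of framed local
systems, one on each subsurface, whose two boundary monodromies have the
same image in $G\sslash G$. Restriction gives a map
$Y|_{\Delta_p^*}\to Q_p$. Let $Y^+$ be the homotopy pushout of
\[
 Y\longleftarrow\bigsqcup_pY|_{\Delta_p^*}\longrightarrow\bigsqcup_pQ_p .
\]

Let $L_p\subset Q_p$ be the closed substack on which the flag at $p$ is
invariant under the whole monodromy of the inner disk. Define, relative to
$\Omega$,
\[
 K=\fib\Bigl(R\Gamma(Y)\oplus\bigoplus_pR\Gamma_{L_p}(Q_p)\to
 \bigoplus_pR\Gamma(Y|_{\Delta_p^*})\Bigr).
\]
Forgetting supports gives a map $K\to R\Gamma(Y^+)$.

\begin{lemma}\label{lem:K}
The complex $K$ is Tate over $\Omega$.
\end{lemma}

\begin{proof}
The terms involving $Y$ are Tate by Proposition~\ref{prop:cells} for $s+1$
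punctures.

On the inner disk, normalize the monodromy at $p$ to be $S_p$ and its flag
to be $B$. What remains is a flag $B'$ and an element $u\in B'$ with Cartan
part $t$, modulo $T$. These pairs form a smooth variety of dimension $2b$,
and $L_p$ is the locus $u\in B$. Its part where $B'$ has position $w$ is an
affine space of dimension $\ell(w)+(b-\ell(w))=b$. There the boundary
monodromy is conjugate to the regular element $S_p\cdot wt$.

Let $S'$ be $S$ with $S_p$ replaced by $S_p\cdot wt$. It is generic because
$(S,t)$ is. So near $L_p$ the outer stack is smooth over $G\sslash G$, and
$Q_p$ is smooth over $\Omega$. The $w$-stratum of $L_p$ is smooth of
codimension $b$, and is an iterated affine bundle over $\cM(S')\times BT$.
By purity and Proposition~\ref{prop:cells}, it contributes a Tate complex.
\end{proof}

\subsection{Adding and removing a flag}

Take $t=1$, and let $Y^+_1\subset Y^+$ be the locus where the monodromy at
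$q$ is trivial. In each term of the diagram it is smooth of codimension
$b$. In $Q_p$ it lies in $L_p$. Forgetting the flag at $q$ makes it a
$G/B$-bundle
\begin{equation}\label{eq:Cplus}
 \pi:Y_1^+\to\cM(S)\times C^+ .
\end{equation}
Here $C^+$ is obtained from $\Cc$ by attaching a copy of $BT$ along each
$\Delta_p^*$, using the flat $T$-bundle with holonomy $S_p$.

To see this, note that without the puncture $q$ the stacks $Y$ and $Q_p$
become $\cM(S)\times\Cc$ and $\cM(S)\times BT$. The gluing map to $BT$
classifies the product of that flat bundle with the $T$-torsor on $\cM(S)$
given by the flag at $p$. Translating $BT$ by the latter gives
\eqref{eq:Cplus}.

Pullback to $Y_1^+$ followed by the Gysin map, and restriction to $Y_1^+$
followed by $\pi_*$, define morphisms of mixed Hodge structures
\[
 \mathsf b:H^j(\cM(S))\to H^{j+2b}(K)(b),\qquad
 \mathsf a:H^{j+2b}(K)(b)\to H^j(\cM(S)\times C^+).
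\]
Both are flat in $S$.

\begin{proposition}\label{prop:weight}
Let $\gamma$ be the monodromy of a loop in $\Omega$ based at $(S,1)$, and
suppose it acts trivially on $\Gr^WH^j(K)$ for $j\le4N+2b$. Choose a class
$\Gamma\in H_2(C^+)$ for each connected component of $\cM(S)$. Then the
operator $y\mapsto(\mathsf a\gamma^n\mathsf by)/\Gamma$ is a polynomial in
$n$. Its coefficient of $n^2$ lowers weights by at least $4$.
\end{proposition}

\begin{proof}
Weights are even, so $\gamma-1$ lowers them by at least $2$. In
$\gamma^n=\sum_d\binom nd(\gamma-1)^d$, only the terms with $d\ge2$
contribute to $n^2$. Slant product with $\Gamma$ preserves $W$, because the
weights of $H^*(C^+)$ are nonnegative.
\end{proof}

By Lemma~\ref{lem:K}, some power of any loop satisfies the hypothesis.

\section{Nodal curves and the perverse bound}\label{s:perv}

\subsection{Connections on nodal curves}

Let $\mathcal C\to C$ be the blow-up of $C\times C$ at the points $(p,p)$,
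$p\in D$. Its fiber over $q\in\Cc$ is $C$. Its fiber over $p$ consists of a
\emph{main component} $C$ and a \emph{bubble} $\PP^1$ with coordinate
$z/q$. The proper transforms of $D\times C$ and of the diagonal are
disjoint sections, which we still call $p$ and $q$.

Let $\rho\in\ft$ have small imaginary part. Let $\cY^\rho\to C\times[0,1]$
be the stack of $G$-bundles on the fibers of $\mathcal C$, with flags at
the sections and a logarithmic $\lambda$-connection valued in the dualizing
sheaf. The residues at $D$ are as in $\cH$. The residue at $q$ preserves
the flag and has Cartan part $\lambda\rho$.

Over $p\in D$ we impose one open condition. On the main component, the
imaginary parts of the Cartan residues, including the one at the node, must
be strongly generic. There is no condition on the bundle on the bubble. The
fiber $\cY_\Dol$ at $\lambda=0$ does not depend on $\rho$.

\begin{lemma}\label{lem:Ysmooth}
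The stack $\cY^\rho$ is smooth over $C\times[0,1]$, jointly in $\rho$. The
same holds if we omit the flag and the pole at $q$.
\end{lemma}

\begin{proof}
By \S\ref{ss:sp} it suffices to show that a horizontal section $x$ of
$\ad\cE$ is zero. Its invariant polynomials are constant. If they are not
all zero, the semisimple part of $x$ gives an invariant reduction to a
proper parabolic on the main component. This contradicts the imaginary part
of the residue theorem. So $x$ is nilpotent.

Each component of the curve has a pole whose residue $R$ has regular
imaginary part. If $x\ne0$ on that component, its leading Taylor
coefficient $x_m$ at the pole is nilpotent and satisfies
$[R,x_m]+\lambda mx_m=0$. This forces $x_m\in\ft$, so $x_m=0$, a
contradiction.
\end{proof}

Suppose that $\lambda>0$, and that $\rho=0$ or $\Imag\rho$ is regular. Put
$t=e^{-2\pi i\rho}$. Then $(S(\lambda),t)\in\Omega$, as one sees from
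absolute values. The residue at $q$ is nonresonant, so the flag at $q$
extends to a flat flag.

Monodromy gives a map $\cY^\rho|_{\Cc}\to Y$. It also gives a map
$\cY^\rho|_{\Delta_p}\to Q_p$, which is continuous at $q=p$ because the
outer surface and the inner disk stay away from the node. The two maps are
compatible over $\Delta_p^*$. By Mayer--Vietoris, classes on $Y^+$ pull
back to $\cY^\rho_{(0,1]}$. They extend uniquely to $\cY^\rho$ by
Lemma~\ref{lem:Ysmooth}.

Let $k$ be a class in the cohomology of $K$ at $(S,1)$. Continue it along
$S(\lambda)$ and along the segment from $0$ to $\rho$. We obtain
$k^\rho\in H^*(\cY^\rho)$. Its restriction
\[
 \spe(k)=k^\rho|_{\cY_\Dol}
\]
does not depend on $\rho$. Indeed, the construction works for the whole
segment at once, and the fiber at $\lambda=0$ is then the product of
$\cY_\Dol$ with the segment.

\subsection{Connections without a pole at $q$}

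Let $\widehat\cH\to C\times[0,1]$ be defined like $\cY^0$, but with no flag
and no pole at $q$. Let $\pi:\cF\to\widehat\cH$ be the bundle of flags at
$q$. The inclusion $i:\cF\to\cY^0$ is the zero locus of the residue, a
section of the rank $b$ bundle associated with $\fn$. By
Lemma~\ref{lem:Ysmooth} it is cut out transversally. Pulling back
connections along $\mathcal C\to C\times C$ gives
$\iota:\cH\times C\to\widehat\cH$.

\begin{lemma}\label{lem:fold}
The fiber of $\widehat\cH$ over $p$ is a disjoint union of open substacks
$\widehat\cH_{p,\mu}$, $\mu\in X_*(T)$, and $\iota$ maps it into
$\widehat\cH_{p,0}$. There is a map $f:\widehat\cH\to\cH\times C$ over $C$
which is the identity over $\Cc$ and satisfies $f\iota=\mathrm{id}$. On
$\widehat\cH_{p,\mu}$ it is restriction to the main component followed by
$\sigma_{p,\mu}$.
\end{lemma}

\begin{proof}
On the bubble the connection has two poles, and it reduces canonically to
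$T$. For $\lambda=0$, the Higgs field is a section of $\ad\cE$ with
constant regular semisimple class. For $\lambda>0$, the monodromy is
regular semisimple, and its flat reduction to $T$ extends over both poles
because the residues are nonresonant.

So the object on the bubble is determined by the degree of a $T$-bundle.
Its automorphism group $T$ acts simply transitively on the gluings at the
node. With a suitable sign for the degree $\mu$, restriction to the main
component therefore identifies $\widehat\cH_{p,\mu}$ with
$\cH(\alpha-\mu,\beta)$.

Take a point of $\cH$ and a frame at $p$ that diagonalizes it to high
order. Pull it back to $\mathcal C$ and change the lattice along the bubble
by $\zeta^{-\mu}$, where $\zeta$ is a local equation of the bubble. We have
$\zeta=q$ away from the main component and $\zeta=z$ near the node. The
connection stays logarithmic, the residue at the section $p$ is unchanged,
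and the main component undergoes $\sigma_{p,-\mu}$. This defines
\[
 \iota_\mu:\cH\times(\Cc\cup\{p\})\to
 \widehat\cH|_{\Cc}\cup\widehat\cH_{p,\mu}.
\]
It is the identity over $\Cc$ and is bijective on objects and
automorphisms. Source and target are smooth, so it is an isomorphism onto
an open substack. The inverses of the $\iota_\mu$ glue to $f$.
\end{proof}

We also write $f$ for its component in $\cH$, and $\iota$ for the induced
map from the flag bundle over $\cH\times C$ to $\cY^0$. For
$y\in H^*(\cH_0)$ put
\[
 \sB y=i_*\pi^*f^*y\in H^*(\cY_\Dol).
\]

\begin{lemma}\label{lem:ab}
We have $\spe(\mathsf by)=\sB y$. For suitable classes $\Gamma$ as in
Proposition~\ref{prop:weight},
\[
 \int_C\pi_*\iota^*\spe(k)=\mathsf a(k)/\Gamma\qquad\text{for all }k .
\]
\end{lemma}

\begin{proof}
For $\lambda>0$ the monodromy at $q$ is
$\exp(-2\pi i\operatorname{Res}/\lambda)$, and $\exp:\fn\to U$ is an
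isomorphism. So $\cF$ is the transverse preimage of $Y_1^+$. The map $f$
does not change the local system on the outer surface. This proves the
first formula for $\lambda>0$, and it persists at $\lambda=0$ because $\cF$
is smooth over $[0,1]$.

For $\lambda>0$ the map $\iota$ induces a map
$\cH_\lambda\times C\to\cM\times C^+$. Its first component is $\RH$. Over
$\Cc$ its second component is the projection. The extensions over the disks
are classified by
\[
 H^2(\cH_\lambda\times(\Delta,\partial\Delta);X_*(T))=H^0(\cH_\lambda;X_*(T)).
\]
So on each connected component the second map is homotopic to one that
factors through $C$. Let $\Gamma$ be the image of $[C]$.
\end{proof}

\subsection{The affine Springer operator}

Let $\mathsf s$ be an affine simple reflection. Choose a generic point $x$
of the corresponding face of the alcove, and put $\fl=\Lie L_x$. Replace
the flag at $q$ by the induced $\mathbf P_x$-level structure. This maps
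$\cY^\rho$ and $\cY^{\mathsf s\rho}$ properly to one and the same stack. It
is the stack of parahoric connections whose graded residue at $q$ has the
same invariants as $\lambda(\rho-x)$.

Both maps are base changes of the Grothendieck resolution
\[
 \widetilde\fl\longrightarrow\fl\times_{\ft/\mathsf s}\ft ,
\]
along two maps that differ by the reflection of $\ft$. This resolution is
small, so its direct image of $\Q$ is an intersection complex. That complex
is equivariant for the reflection and for $L_x$. By proper base change, the
direct images of $\Q$ from $\cY^\rho$ and $\cY^{\mathsf s\rho}$ are
isomorphic. We obtain
\[
 \mathsf s:H^*(\cY^\rho)\to H^*(\cY^{\mathsf s\rho}).
\]

Fix $0\ne\nu\in X_*(T)$ and a word in the simple reflections for the
translation by $\nu$. Composing along the word gives
$\sT:H^*(\cY^\rho)\to H^*(\cY^{\rho+\nu})$. We need no braid relations.
The operator has two properties.

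\begin{enumerate}[label=(T\arabic*)]
\item\label{T:local} It is a composition of maps of sheaves on stacks which
remember $\lambda$, the point $q$, and the connection away from $q$. So it
commutes with restriction to, and preserves supports in, loci defined by
these data. It commutes with cup products and Gysin maps pulled back from
these data. It is defined in the same way on the bubble alone, compatibly
with pullback. In particular it acts on $H^*(\cY_\Dol)$, independently of
$\rho$.
\item\label{T:lattice} Where $\lambda>0$ and $\Imag\rho$ is regular, it is
pullback along the change of lattice $\cY^{\rho+\nu}\to\cY^\rho$ at $q$.
\end{enumerate}

For \ref{T:lattice}, note that over this locus the graded residues are
regular semisimple. Each step is then an isomorphism of stacks, which
exchanges two level structures compatible with the flat reduction to $T$
near $q$. Such level structures are distinguished by their Cartan residues.

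Fix $\rho$ with $\Imag\rho$ small and regular. Let $\gamma$ be the
monodromy of the loop in $\Omega$ that follows $t=e^{-2\pi i\rho'}$ for
$\rho'$ from $0$ to $\rho$, and returns for $\rho'$ from $\rho+\nu$ to $0$.
A change of lattice at $q$ commutes with the maps to $Y$ and $Q_p$. So
\ref{T:lattice} gives $\sT k^\rho=(\gamma k)^{\rho+\nu}$, and hence
\begin{equation}\label{eq:Tgamma}
 \sT\spe(k)=\spe(\gamma k).
\end{equation}
Replace $\nu$ by a multiple, and $\sT$ and $\gamma$ by the corresponding
powers, so that Proposition~\ref{prop:weight} applies to $\gamma$.

\subsection{The lowering operator}

Let $\xi_q$ be the Chern class of the $T$-torsor at $q$. For a polynomial
$c$ in $\xi_q$ and $n\ge0$, define an endomorphism of $H^*(\cH_0)$ by
\[
 \Theta_n[c](y)=\int_C\pi_*\bigl(c\cdot\iota^*\sT^n\sB y\bigr).
\]
By Lemma~\ref{lem:ab} and \eqref{eq:Tgamma}, we have
$\sT^n\sB y=\spe(\gamma^n\mathsf by)$. So $\Theta_n[c]$ is a polynomial in
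$n$. Let $F$ be the coefficient of $n^2$ in $\Theta_n[1]$. It has degree
$-2$.

\begin{proposition}\label{prop:F}
We have $F(W_{2k})\subset W_{2k-4}$ and $F(P_k)\subset P_{k-2}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:ab},
$\Theta_n[1](y)=(\mathsf a\gamma^n\mathsf by)/\Gamma$. So the first
inclusion is Proposition~\ref{prop:weight}.

The invariant polynomials of the Higgs field on the main component map
$\cY_\Dol$ continuously to the vector bundle over $C$ with fibers
$\bigoplus_iH^0(C,K_C(D+q)^{d_i})$. This bundle contains $\cA\times C$ as a
closed subspace. On $\cF$ the map is given by $h\circ f\circ\pi$.

Let $y$ be supported over a closed set $Z\subset\cA$. Then $\sB y$ is
supported over $Z\times C$. Invariant polynomials depend only on the Higgs
field away from $q$, so by \ref{T:local} the same holds for $\sT^n\sB y$.
Hence $\Theta_n[1](y)$ is supported over $Z$. Since $F$ is a linear
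combination of the $\Theta_n[1]$, Lemma~\ref{lem:support} gives the second
inclusion.
\end{proof}

\section{Characteristic classes and the commutator}\label{s:comm}

Let $\cJ\subset\End H^*(\cH_0)$ be the span of the operators
$y\mapsto\eta\cdot\sigma_{p,\mu}^*y$, where $p\in D$, $\mu\in X_*(T)$ and
$\eta$ is a polynomial in $\xi_p$. By \eqref{eq:sigmaE},
$[\cJ,E]\subset\cJ$. By Proposition~\ref{prop:E}, an element of $\cJ$ of
degree $2$ raises $P_\bullet$ and $W_{2\bullet}$ by at most $1$.

We first show that whatever is concentrated over a puncture lies in $\cJ$.

\begin{lemma}\label{lem:vertical}
Let $v$ be a locally constant function on the fiber of $\widehat\cH_0$ over
$p\in D$ which is constant on each $\widehat\cH_{p,\mu}$, or more generally
any locally constant function there. Compute the operator
\[
 y\longmapsto\pi_*\bigl(c\cdot\iota^*\sT^ni_*\pi^*(v\cdot f^*y)\bigr)
\]
in the fibers over $p$. It is a finite sum of elements of $\cJ$ multiplied
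by classes in $H^0(\cH_0)$.
\end{lemma}

\begin{proof}
By \ref{T:local} we may restrict to the locus $\cY'$ where the residue of
the main component at the node is conjugate to $\beta_p$. This locus
contains $\cF$. We have $\cY'=\cH_0\times_{BT}\mathcal B$, where
$\mathcal B$ is the stack of Higgs bundles on the bubble with the
corresponding residues. Let $m:\cY'\to\cH_0$ be the projection.

The part of the zero locus of the residue at $q$ where the bubble has
degree $\mu$ carries a localized Euler class $\tau_\mu$, which is pulled
back from $\mathcal B$. Let $v_\mu\in H^0(\cH_0)$ be the restriction of $v$
to $\widehat\cH_{p,\mu}$. By Lemma~\ref{lem:fold}, the class
$i_*\pi^*(v\cdot f^*y)$ restricts on $\cY'$ to the locally finite sum
\[
 \sum_\mu m^*(v_\mu\,\sigma_{p,\mu}^*y)\cdot\tau_\mu .
\]
The operator $\sT^n$ involves only bounded modifications at $q$. So only
finitely many $\mu$ affect the result on the trivial bubble.

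By \ref{T:local}, $\sT^n$ commutes with multiplication by classes from
$\cH_0$, and $\sT^n\tau_\mu$ is pulled back from $\mathcal B$. The image of
$\iota$ maps to a flag bundle over $BT$ inside $\mathcal B$. Hence
$\pi_*(c\cdot\iota^*\sT^n\tau_\mu)$ is pulled back from $BT$, so it is a
polynomial in $\xi_p$.
\end{proof}

Multiplication by $H^0(\cH_0)$ preserves both filtrations and commutes with
$E$. We enlarge $\cJ$ to include these multiples. Its two properties above
still hold.

\begin{proposition}\label{prop:comm}
There is a constant $c_0\ne0$ such that $[[F,E],E]-c_0E\in\cJ$.
\end{proposition}

\begin{proof}
On $\cY^\rho$ and on $\widehat\cH$ put $e=-c_1(\det R\Gamma(\cE_V))$, with
cohomology taken on the fibers of $\mathcal C$. Then $\iota^*e=E$. Over
$\Cc$ the determinant lines defining $e$ and $f^*E$ coincide. So
$f^*E-e$ is the class of a divisor in the fibers of $\widehat\cH_0$ over
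$D$. Thus
\begin{equation}\label{eq:BE}
 \sB(Ey)=e\cdot\sB y+\sum_pj_{p*}\,i_*\pi^*(v_p\cdot f^*y),
\end{equation}
where $j_p$ is the inclusion of the fiber over $p$ and $v_p$ is locally
constant.

As in \eqref{eq:sigmaE}, the change of lattice by $n\nu$ at $q$ pulls $e$
back to $e+n\xi+\psi_n$. Here $\xi=\pm\kappa(\nu,\xi_q)$, and $\psi_n$ is
pulled back from $H^2(C)$; it comes from the normal bundle of the section
$q$. By \ref{T:lattice} and $H^*(\cY^\rho)=H^*(\cY^\rho_{(0,1]})$, the
operator $\sT^n$ is multiplicative on $H^*(\cY^\rho)$. The class $\sB y$
extends to $\cY^\rho$, namely as $(\mathsf by)^\rho$. Therefore
\begin{equation}\label{eq:Te}
 \sT^n(e\cdot\sB y)=(e+n\xi+\psi_n)\cdot\sT^n\sB y .
\end{equation}

The class $\psi_n$ is a multiple of the class of a puncture. So, by
\ref{T:local} and Lemma~\ref{lem:vertical}, both $\psi_n$ and the last term
of \eqref{eq:BE} contribute elements of $\cJ$. Combining \eqref{eq:BE} and
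\eqref{eq:Te} gives
\[
 [\Theta_n[c],E]\equiv n\,\Theta_n[c\,\xi]\pmod\cJ .
\]
Applying this twice gives $[[\Theta_n[1],E],E]\equiv n^2\Theta_n[\xi^2]$.
Both sides are polynomials in $n$. The coefficients of $n^2$ give
\[
 [[F,E],E]\equiv\Theta_0[\xi^2]\pmod\cJ .
\]

The normal bundle of $i$ is $T_\pi^*$. So $\Theta_0[\xi^2]$ is cup product
with
\begin{align*}
 \int_C\pi_*\bigl(\xi^2c_b(T_\pi^*)\bigr)
 &=(-1)^b\int_C\sum_{w\in\WG}\kappa(w\nu,\xi_q)^2\\
 &=(-1)^b\,\frac{|\WG|\,\kappa(\nu,\nu)}{r}\int_C\kappa(\xi_q,\xi_q).
\end{align*}
The first equality is localization on $G/B$. The second holds because $\ft$
is an irreducible representation of $\WG$. Finally
$\kappa(\xi_q,\xi_q)=2\ch_2(\cE_V)$, whose integral over $C$ is $-2E$.
\end{proof}

\section{Proof of the main result}\label{s:proof}

\subsection{Framed local systems}

\begin{theorem}\label{thm:framed}
For every generic $S$, the map $\spe$ identifies $W_{2k}H^j(\cM(S))$ with
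$P_kH^j(\widetilde X_\Dol)$.
\end{theorem}

\begin{proof}
If $\beta$ is strongly generic, this follows from Lemma~\ref{lem:sl2} and
Propositions~\ref{prop:E}, \ref{prop:F} and~\ref{prop:comm}.

In general, keep $\alpha$ fixed and let $\beta'$ range over a small ball
$\mathbb B\subset(i\ft_\R)^D$ around $\beta$. All the corresponding
$S(\lambda)$ are generic. Let $y\in W_{2k}H^j(\cM(S))$. The construction of
\S\ref{ss:sp} gives a class $\tilde y$ on the union of the stacks
$\cH_0(\alpha,\beta')$, which is smooth over $\mathbb B$.

Choose strongly generic $\beta_n\to\beta$. Choose $\Lambda\subset\cA$ of
codimension $N+k-j+1$ that is general for $\beta$ and for all $\beta_n$.
The weight filtration is flat. So, by the first paragraph and
\eqref{eq:flag}, $\tilde y$ vanishes on
$h^{-1}(\Lambda)\cap\cH_0(\alpha,\beta_n)$.

By Bertini's theorem, $\Lambda$ is transverse to $h$ on
$\widetilde X_\Dol$. Hence $h^{-1}(\Lambda)\to\mathbb B$ is a submersion
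along $h^{-1}(\Lambda)\cap\widetilde X_\Dol$. Every compact cycle in this
locus therefore moves into the fiber over $\beta_n$ for large $n$, and
$\tilde y$ vanishes on it. By \eqref{eq:flag}, $\spe(y)\in P_k$.

So $W_{2k}\subset P_k$ on a single vector space, by
Proposition~\ref{prop:sp}. The dimensions of the graded pieces are
symmetric about $k=N$ for both filtrations. For $P$ this is relative hard
Lefschetz. For $W$ it follows from Proposition~\ref{prop:E} and flatness.
Hence $\sum_k(\dim P_k-\dim W_{2k})=0$, and the filtrations are equal.
\end{proof}

\subsection{Conjugacy-class closures}

Put $h_\B=h\circ\Psi^{-1}$. The intersection complex is a topological
invariant \cite{GM83}. So $\Psi$ identifies the filtration \eqref{eq:P}
with the one defined by the perverse truncations of
$Rh_{\B*}\IC_{M_\B}$. From now on we work on the Betti side.

By Proposition~\ref{prop:sp} and Theorem~\ref{thm:framed}, the perverse
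truncations of $Rh_{\B*}R\phi_{\B*}\Q[2N]$ define the filtration
$W_{2\bullet}$ on $H^*(\cM(S))$.

The Springer resolution is semismall, and the intersection complex of every
orbit closure, with constant coefficients, is a summand of its direct image
\cite{BM83}. The map $X_\B\to\mathcal N$ is smooth. Hence $M_\B$ has pure
dimension $2(N-c)$, where $2c$ is the codimension of the orbit, and the
Hodge module $\IC_{M_\B}(-c)$ is a direct summand of $R\phi_{\B*}\Q[2N]$.

Thus $\IH^j(M_\B)(-c)$ is a summand of $H^{j+2c}(\cM(S))$. On it,
$W_{2k+2c}$ induces $W_{2k}$. The truncation ${}^p\tau_{\le(k+c)-N}$ is
${}^p\tau_{\le k-(N-c)}$, so $P_{k+c}$ induces $P_k$. All weights are even.
This proves Theorem~\ref{thm:A} for simple simply connected $G$, with the
normalization \eqref{eq:P}.

\subsection{General reductive groups}\label{ss:generalG}

If $G$ is a torus, then $M_\B=G^{2g}$, and $H^j$ is pure of weight $2j$.
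The Hitchin map is a trivial bundle of compact tori over an affine space of
dimension $g\dim G$, so $H^j$ also has perversity $j$. Both filtrations
satisfy the K\"unneth formula. So the theorem holds for any product
$\widehat G$ of a torus and simple simply connected groups.

Every $G$ admits a central isogeny $\widehat G\to G$ from such a product.
Let $\widehat M_\B$ be the disjoint union of the $\widehat G$-character
varieties for all tuples of conjugacy classes lying over the
$\mathcal C_p$. These tuples are generic. The map
$\varrho:\widehat M_\B\to M_\B$ is finite. It is surjective because
$\pi_1(\Cc)$ is free. All nonempty members of the union have the same pure
dimension. Hence $\IC_{M_\B}$ is a direct summand of the Hodge module
$\varrho_*\IC_{\widehat M_\B}$.

The groups $G$ and $\widehat G$ have the same Lie algebra and the same
symmetric space. So a local system and its lift have the same adapted
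harmonic metric, and the Hitchin map of $\widehat M_\B$ is
$h_\B\circ\varrho$. Both filtrations are therefore compatible with the
direct summand, and their equality descends to $M_\B$.

\subsection{The defect}\label{ss:defect}

Write $\dim M_\B=2N$. It remains to show that the defect of $h$ is $N$.

A component of a fiber of $h$ is a projective subvariety of a
quasi-projective variety, so its homology class is nonzero. The space
$M_\Dol$ is homeomorphic to the affine variety $M_\B$, so it has no
homology above degree $2N$. Thus all fibers have dimension at most $N$, and
the defect is at most $N$.

The class $1\in\IH^0$ has weight $0$. By what we have proved, it lies in
$P_0$. By \eqref{eq:flag}, a general affine subspace of codimension $N+1$
then misses the image of $h$. So the image has dimension at most $N$, the
fibers have dimension at least $N$, and the defect is at least $N$. This
completes the proof of Theorem~\ref{thm:A}.\qed

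\appendix
\section{Harmonic transport}\label{app:harmonic}

Here $G$ is simple and simply connected. A harmonic bundle
$(\bar\partial,\theta,\mathbf h)$ on $\Cc$ and a number $\lambda\in[0,1]$
give a holomorphic structure $\bar\partial+\lambda\theta^*$ and a
$\lambda$-connection $\lambda\partial_{\mathbf h}+\theta$. For an
associated vector bundle and $a\in\R^D$, let $\cP_a$ be the extension to
$C$ by sections of growth $O(|z|^{-a_p-\varepsilon})$ for all
$\varepsilon>0$. We use two results of Simpson and Mochizuki.

\begin{enumerate}[label=(H\arabic*)]
\item\label{H:compact} \cite[\S2]{Sim90},
\cite[Chapter~7 and \S8.1]{Moc06}. Consider tame harmonic bundles with
convergent characteristic polynomials and fixed residue eigenvalues. After
unitary identifications, a subsequence converges smoothly on compact
subsets of $\Cc$ to a tame harmonic bundle. Near $D$, the curvature
$-(1+\lambda^2)[\theta,\theta^*]$ is uniformly
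$O(|z|^{-2}(\log|z|)^{-2})$.
\item\label{H:kms} \cite[\S3]{Sim90}, \cite[Chapter~7]{Moc07}. The $\cP_a$
are vector bundles, compatible with duals, tensor products and
determinants, and the $\lambda$-connection is logarithmic on them. If the
Higgs residue eigenvalues $\beta$ are imaginary, the weights do not depend
on $\lambda$. The residue eigenvalues on the graded pieces are
$\lambda\alpha+(1+\lambda^2)\beta$. The Jordan type of the nilpotent part
on each generalized eigenspace does not depend on $\lambda$.
\end{enumerate}

\begin{proposition}\label{prop:twistor}
This construction defines a continuous map of stacks
$\Phi:X_\Dol\times[0,1]\to\mathfrak X$. The map $\Phi_0$ is the inclusion,
$\RH\circ\Phi_1=\Psi$, and the nilpotent orbits of the graded residues are
independent of $\lambda$.
\end{proposition}

\begin{proof}
The assertions about $\Phi_0$ and $\Phi_1$ hold by definition. Let
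$x_n\to x$ in a chart of $X_\Dol$, and let $\lambda_n\to\lambda$. Pass to a
subsequence as in \ref{H:compact}. Let $\cE_n$ and $\cE_\infty$ be the
vector bundles associated with $V$, with the holomorphic structures for
$\lambda_n$ and $\lambda$. We must find convergent frames at each puncture.
Step~1 is a variant of the arguments of \cite[Chapter~8]{Moc06}. Step~2 and
the end of Step~3 follow ideas in \cite[\S4 and Appendix~A]{Su26}.

\emph{Step 1: frames of the vector bundle.} Let $v$ be a section of
$\cP_a\cE_n$ near $p$. By the curvature bound, the function
\[
 \log|v|+a_p\log|z|-c\log(-\log|z|)
\]
is subharmonic near $p$, for a constant $c$ independent of $n$. It grows
more slowly than any positive multiple of $-\log|z|$. So it is bounded by
its maximum on a fixed circle.

Give $H^0(C,\cP_a\cE_n)$ the $L^2$ norm over a large compact subsurface of
$\Cc$. By this bound and Montel's theorem, a subsequence of orthonormal
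bases converges to an orthonormal system in $H^0(C,\cP_a\cE_\infty)$. For
$a\gg0$, Riemann--Roch then gives
$\deg\cP_a\cE_n\le\deg\cP_a\cE_\infty$. By periodicity this holds for all
$a$, and the dual bundles give the opposite inequality. So the weights
agree. Moreover, for $a\gg0$, every section of $\cP_a\cE_\infty$ is a limit
of sections of $\cP_a\cE_n$.

Choose global sections $v_j$ of bundles $\cP_{a^j}\cE_\infty$ that form a
frame at $p$ adapted to the filtration. This means that their determinant
has a pole of order exactly $\sum_ja^j_p$. Approximate them by sections of
$\cP_{a^j}\cE_n$. The determinants converge and have poles of at most this
order. By Cauchy's formula, the approximations are adapted frames on a
fixed disk for large $n$. After multiplying by powers of $z$, we may take
their weights to be those of $\alpha_p$ on $V$.

\emph{Step 2: principal frames.} Realize $\GL(V)/G$ as the closed orbit of
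a vector $u_0$ in a tensor representation $V'$. In the frames of Step~1,
the $G$-structure is a holomorphic map $u_n$ from the punctured disk to
this orbit. As a tensor it has constant norm. So by \ref{H:kms} its Laurent
series involves $z^mV'_\chi$ only when $m+\chi(\alpha_p)\ge0$.

Choose a rational $\alpha'\in\ft_\R$ such that $m+\chi(\alpha')$ and
$m+\chi(\alpha_p)$ have the same sign, or both vanish, for all $m\in\Z$ and
all weights $\chi$ of $V'\oplus\End V$. Then $z^{\alpha'}u_n$ is
holomorphic on a finite cyclic cover of the disk, and equivariant for the
deck group. These maps converge on the whole disk, by Cauchy's formula.

The value at the origin is a point of $\GL(V)/G$ fixed by
$e^{2\pi i\alpha'}$. The fixed locus is a finite disjoint union of open and
closed orbits of the centralizer. For $\lambda_n=0$ the value lies in the
orbit of $u_0$, since $x_n$ is a parahoric bundle of weight $\alpha_p$. The
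convergence just proved, applied to a constant sequence $x_n$, shows that
the orbit is locally constant in $\lambda$. So it is always that of $u_0$.

An equivariant local section of $\GL(V)\to\GL(V)/G$ now lifts the maps
$z^{\alpha'}u_n$ to convergent maps $g_n$. The gauge transformations
$z^{-\alpha'}g_nz^{\alpha'}$ are single-valued and preserve the filtration.
They turn our frames into convergent frames of parahoric $G$-bundles. The
connection matrices converge on an annulus and have bounded poles, so they
converge on the disk.

\emph{Step 3: conclusion.} Take first $\lambda_n=0$. The limiting Higgs
bundle is harmonic, so it is a point of $X_\Dol$, and it is a limit of the
$x_n$. The stack $X_\Dol$ is separated. So the limit is $x$, and a
subsequence of the unitary identifications converges in the given chart. By
uniqueness, the limiting metric is the harmonic metric of $x$. Thus the
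metrics depend continuously on the point of the chart. Steps~1 and~2 for
arbitrary $\lambda_n$ then show that $\Phi$ is continuous.

By \ref{H:kms} there are finitely many possibilities for the semisimple
part of the graded residue divided by $1+\lambda^2$. By continuity it is
conjugate to $\beta_p$. Apply \ref{H:kms} to the adjoint bundle. The Jordan
type of the nilpotent part acting on $\Lie H_p$ is constant, so its orbit
has constant dimension. Each nilpotent orbit is open and closed in the
union of the orbits of its dimension. Hence the orbit is constant.
\end{proof}

\begin{thebibliography}{BGPM20}

\bibitem[AHLH23]{AHLH23} J.~Alper, D.~Halpern-Leistner and J.~Heinloth,
\emph{Existence of moduli spaces for algebraic stacks}, Invent. Math.
\textbf{234} (2023), 949--1038.

\bibitem[AMM98]{AMM98} A.~Alekseev, A.~Malkin and E.~Meinrenken, \emph{Lie
group valued moment maps}, J. Differential Geom. \textbf{48} (1998),
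445--495.

\bibitem[BBD82]{BBD82} A.~Beilinson, J.~Bernstein and P.~Deligne,
\emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem[BGPM20]{BGPM20} O.~Biquard, O.~Garc\'{\i}a-Prada and I.~Mundet i
Riera, \emph{Parabolic Higgs bundles and representations of the fundamental
group of a punctured surface into a real group}, Adv. Math. \textbf{372}
(2020), 107305.

\bibitem[BM83]{BM83} W.~Borho and R.~MacPherson, \emph{Partial resolutions
of nilpotent varieties}, Ast\'erisque \textbf{101--102} (1983), 23--74.

\bibitem[Boa11]{Boa11} P.~Boalch, \emph{Riemann--Hilbert for tame complex
parahoric connections}, Transform. Groups \textbf{16} (2011), 27--50.

\bibitem[dA25]{dA25} L.~de Amorin, \emph{Motivic mirror symmetry for
character stacks}, arXiv:2508.12995.

\bibitem[dCHM12]{dCHM12} M.~de Cataldo, T.~Hausel and L.~Migliorini,
\emph{Topology of Hitchin systems and Hodge theory of character varieties:
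the case $A_1$}, Ann. of Math. \textbf{175} (2012), 1329--1407.

\bibitem[dCM10]{dCM10} M.~de Cataldo and L.~Migliorini, \emph{The perverse
filtration and the Lefschetz hyperplane theorem}, Ann. of Math.
\textbf{171} (2010), 2089--2113.

\bibitem[dCMS22]{dCMS22} M.~de Cataldo, D.~Maulik and J.~Shen, \emph{On the
$P=W$ conjecture for $\SL_n$}, Selecta Math. \textbf{28} (2022), no.~90.

\bibitem[Del80]{Del80} P.~Deligne, \emph{La conjecture de Weil.~II}, Publ.
Math. IH\'ES \textbf{52} (1980), 137--252.

\bibitem[Deo85]{Deo85} V.~Deodhar, \emph{On some geometric aspects of
Bruhat orderings.~I}, Invent. Math. \textbf{79} (1985), 499--511.

\bibitem[Fal93]{Fal93} G.~Faltings, \emph{Stable $G$-bundles and projective
connections}, J. Algebraic Geom. \textbf{2} (1993), 507--568.

\bibitem[FG06]{FG06} V.~Fock and A.~Goncharov, \emph{Moduli spaces of local
systems and higher Teichm\"uller theory}, Publ. Math. IH\'ES \textbf{103}
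(2006), 1--211.

\bibitem[FHZ26]{FHZ26} A.~Fernandez Herrero and S.~Zhang, \emph{Meromorphic
Hodge moduli spaces for reductive groups in arbitrary characteristic},
Michigan Math. J. (2026). Numbering of arXiv:2307.16755.

\bibitem[GM83]{GM83} M.~Goresky and R.~MacPherson, \emph{Intersection
homology.~II}, Invent. Math. \textbf{72} (1983), 77--129.

\bibitem[HMMS]{HMMS} T.~Hausel, A.~Mellit, A.~Minets and O.~Schiffmann,
\emph{$P=W$ via $\mathcal H_2$}, arXiv:2209.05429.

\bibitem[Kle05]{Kle05} S.~Kleiman, \emph{The Picard scheme}, in Fundamental
Algebraic Geometry, Math. Surveys Monogr. \textbf{123}, AMS, 2005.

\bibitem[KS90]{KS90} M.~Kashiwara and P.~Schapira, \emph{Sheaves on
Manifolds}, Springer, 1990.

\bibitem[KSZ24]{KSZ24} G.~Kydonakis, H.~Sun and L.~Zhao, \emph{Logahoric
Higgs torsors for a complex reductive group}, Math. Ann. \textbf{388}
(2024), 3183--3228.

\bibitem[Lus96]{Lus96} G.~Lusztig, \emph{Affine Weyl groups and conjugacy
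classes in Weyl groups}, Transform. Groups \textbf{1} (1996), 83--97.

\bibitem[Mel25]{Mel25} A.~Mellit, \emph{Toric stratifications of character
varieties}, Publ. Math. IH\'ES \textbf{142} (2025), 153--240.

\bibitem[Mil71]{Mil71} J.~Milnor, \emph{Introduction to Algebraic
$K$-Theory}, Ann. of Math. Stud. \textbf{72}, Princeton, 1971.

\bibitem[Moc06]{Moc06} T.~Mochizuki, \emph{Kobayashi--Hitchin correspondence
for tame harmonic bundles and an application}, Ast\'erisque \textbf{309}
(2006). Numbering of arXiv:math/0411300.

\bibitem[Moc07]{Moc07} T.~Mochizuki, \emph{Asymptotic behaviour of tame
harmonic bundles and an application to pure twistor $D$-modules.~I}, Mem.
Amer. Math. Soc. \textbf{185} (2007), no.~869.

\bibitem[MS24]{MS24} D.~Maulik and J.~Shen, \emph{The $P=W$ conjecture for
$\GL_n$}, Ann. of Math. \textbf{200} (2024), 529--556.

\bibitem[MSY25]{MSY25} D.~Maulik, J.~Shen and Q.~Yin, \emph{Perverse
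filtrations and Fourier transforms}, Acta Math. \textbf{234} (2025), 1--69.

\bibitem[OAI26]{OAI26} OpenAI, \emph{$P=W$ in composite rank for fixed
determinant}, preprint, September 2026, github.com/openai/math.

\bibitem[Pap21]{Pap21} G.~Pappas, \emph{Volume and symplectic structure for
$\ell$-adic local systems}, arXiv:2006.03668.

\bibitem[Sai90]{Sai90} M.~Saito, \emph{Mixed Hodge modules}, Publ. RIMS
\textbf{26} (1990), 221--333.

\bibitem[Sim90]{Sim90} C.~Simpson, \emph{Harmonic bundles on noncompact
curves}, J. Amer. Math. Soc. \textbf{3} (1990), 713--770.

\bibitem[Sim94]{Sim94} C.~Simpson, \emph{Moduli of representations of the
fundamental group of a smooth projective variety.~I}, Publ. Math. IH\'ES
\textbf{79} (1994), 47--129.

\bibitem[Su26a]{Su26} T.~Su, \emph{The $P=W$ conjecture for reductive
groups}, arXiv:2611.39492.

\bibitem[Su26b]{Su26b} T.~Su, \emph{Log Calabi--Yau compactifications of
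relative character varieties}, arXiv:2611.39056.

\bibitem[Tub25]{Tub25} S.~Tubach, \emph{Mixed Hodge modules on stacks},
Forum Math. Sigma \textbf{13} (2025), e175.

\bibitem[Yun11]{Yun11} Z.~Yun, \emph{Global Springer theory}, Adv. Math.
\textbf{228} (2011), 266--328.

\end{thebibliography}
\end{document}
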